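\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dd}{{\boldsymbol\delta}}

\begin{document}

\title[Sharp decay for wave equations on $\Z^d$]
{Sharp decay for the wave and Klein--Gordon equations on $\Z^d$ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fundamental solutions of the wave and Klein--Gordon equations on $\Z^d$ decay exactly like $|t|^{-(2d+1)/6}$ in every dimension $d\geq5$, and we identify the asymptotic constant for the half-wave group. This settles a conjecture of Cuenin and Ikromov, with no logarithmic loss. The proof rests on estimates for Bessel functions that are uniform across the turning point. As applications, for all $d\geq4$ we determine the exact range of the Strichartz estimates and of the uniform $\ell^p\to\ell^{p'}$ resolvent estimates for the discrete Laplacian, endpoints included.
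\end{abstract}

\keywords{Discrete wave equation; dispersive estimates; Strichartz estimates; uniform resolvent estimates; Bessel functions}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the wave and Klein--Gordon equations on the cubic lattice,
\begin{equation}\label{kg}
\begin{cases}
\partial_t^2u+Hu+m^2u=0,\qquad u(t,x):\R_t\times\Z^d_x\to\C,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x).
\end{cases}
\end{equation}
Here $m\geq0$, and $Hf(x)=\sum_{|y-x|=1}(f(x)-f(y))$ is the discrete Laplacian, that is, the Fourier multiplier with symbol
\[
h(\xi)=\sum_{j=1}^d(2-2\cos\xi_j),\qquad \xi\in\T^d=(\R/2\pi\Z)^d .
\]
With $\Omega=\sqrt{m^2+H}$, the solution is $u=\cos(t\Omega)u_0+\Omega^{-1}\sin(t\Omega)u_1$.

The Schr\"odinger group $e^{-itH}$ is a tensor product of one-dimensional groups, and its $\ell^1\to\ell^\infty$ norm decays like $|t|^{-d/3}$, see Stefanov and Kevrekidis \cite{SK}. The flow of \eqref{kg} does not factorize, and its decay rate has been found one dimension at a time. Schultz \cite{Sch} treated the wave equation for $d=2,3$. For $m>0$, Borovyk and Goldberg \cite{BG} obtained the rate $|t|^{-3/4}$ for $d=2$, and Cuenin and Ikromov \cite{CI} obtained $|t|^{-7/6}$ for $d=3$ and $|t|^{-3/2}\log|t|$ for $d=4$. They conjectured that for $d\geq5$ the rate is $|t|^{-(2d+1)/6}$, up to a power of $\log|t|$. For the wave equation, Bi, Cheng and Hua proved the rates $|t|^{-3/2}\log|t|$ for $d=4$ in \cite{BCH1} and $|t|^{-11/6}$ for $d=5$ in \cite{BCH2}. To our knowledge, no sharp rate is known for $d\geq6$, nor for $d=5$ and $m>0$.

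These works analyse the singularities of the phase $x\cdot\xi-t\sqrt{m^2+h(\xi)}$. This becomes harder as $d$ grows, since the Hessian has corank $d-1$ at the point $\xi^0=(\frac\pi2,\dots,\frac\pi2)$. We take a different route, suggested by the work of Cacciafesta, S\'er\'e and Zhang \cite{CSZ} on the Dirac--Coulomb equation, which builds on \cite{MZZ}. They represent the flow through special functions, bound these uniformly across the turning point where two saddle points coalesce, and then integrate the bound over dyadic intervals. On the lattice this scheme takes the following form:
\begin{enumerate}
\item Write $e^{-it\Omega}$ as a superposition of the operators $e^{-isH}$ with $s\approx t$;
\item Separate variables, so that the kernel becomes a single integral in $s$ of a product of $d$ Bessel functions;
\item Bound each factor uniformly across its turning point;
\item Integrate the bound over a dyadic interval in $s$.
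\end{enumerate}
In \cite{CSZ} the last step is carried out in $L^2$, where the turning point costs nothing. Here H\"older's inequality leads to $L^d$. For $d>4$ the turning point then dominates the integral, and it produces exactly the conjectured exponent.

To state the results we write $\|\cdot\|_{p\to q}$ for the operator norm from $\ell^p(\Z^d)$ to $\ell^q(\Z^d)$, and we set
\[
\gamma=\frac{d-1}3,\qquad \sigma=\gamma+\frac12=\frac{2d+1}6,\qquad w_0=\sqrt{m^2+2d}.
\]
For $d\geq5$, $k\in\R$ and $y\in\R^d$ we define, in terms of the Airy function,
\[
\A(k,y)=\int_\R e^{iku}\prod_{j=1}^d\Ai(u+y_j)\,du,\qquad A_d=\sup_{k,y}|\A(k,y)| .
\]
Since $|\Ai(u)|\leq C(1+|u|)^{-1/4}$, H\"older's inequality gives $A_d\leq\int|\Ai|^d<\infty$. Also $A_d>0$, because $\A(\cdot,0)$ is the Fourier transform of a nonzero integrable function. For even $d$, taking $k=0$ and $y=0$ shows that $A_d=\int_\R\Ai(u)^d\,du$.

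\begin{theorem}\label{thm1}
Let $d\geq5$, $m\geq0$ and $a\in\{0,1\}$. Then
\begin{equation}\label{limit}
\lim_{|t|\to\infty}|t|^{\frac{2d+1}6}\,\big\|\Omega^{-a}e^{-it\Omega}\big\|_{1\to\infty}
=\frac{w_0^{1-a}(2w_0)^{\sigma}}{2\sqrt\pi}\,A_d .
\end{equation}
Moreover, each of the norms $\|\cos(t\Omega)\|_{1\to\infty}$ and $\|\Omega^{-1}\sin(t\Omega)\|_{1\to\infty}$ is at most $C(1+|t|)^{-\frac{2d+1}6}$ for all $t$, and at least $c|t|^{-\frac{2d+1}6}$ for all large $|t|$, where $C,c>0$ depend only on $d$ and $m$.
\end{theorem}

\begin{remark}
Several ingredients are borrowed. Subordinating a wave group to a Schr\"odinger group is a known device, see for instance \cite{DPR}. The change of behaviour of the $L^p$ norms of Bessel functions at $p=4$ is described by Stempak \cite{St}. Integrals of products of Bessel functions were estimated through such norms by Korotyaev and M{\o}ller \cite{KM}, in their study of weighted bounds for the lattice resolvent. What is new is that, once combined, these tools give the sharp decay for \eqref{kg}.
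\end{remark}

Our first application concerns Strichartz estimates. It includes $d=4$, where the logarithm in the $\ell^1\to\ell^\infty$ bound turns out to be absent for every finite Lebesgue exponent.

\begin{theorem}[Strichartz estimates]\label{thm2}
Let $d\geq4$, $m\geq0$ and $q,r\in[2,\infty]$. The estimate
\begin{equation}\label{stri}
\|e^{-it\Omega}f\|_{L^q_t(\R;\ell^r)}\leq C\|f\|_{\ell^2}
\end{equation}
holds for all $f\in\ell^2$ if and only if
\begin{equation}\label{adm}
\frac1q\leq\frac{2d+1}6\Big(\frac12-\frac1r\Big).
\end{equation}
Moreover, if $r<\infty$, then $\|e^{-it\Omega}\|_{r'\to r}$ is comparable to $|t|^{-\sigma(1-2/r)}$ for large $|t|$.
\end{theorem}

The second application is the lattice analogue of the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}. Tadano and Taira \cite{TT} proved a uniform $\ell^p\to\ell^{p'}$ resolvent bound for $d\geq4$ and $p\leq\frac{2d}{d+3}$, and Taira \cite{Ta} treated $d=3$. We find the exact range for $d\geq4$.

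\begin{theorem}[Resolvent estimates]\label{thm3}
Let $d\geq4$ and $1\leq p\leq2$. Then
\[
\sup_{z\in\C\setminus[0,4d]}\big\|(H-z)^{-1}\big\|_{p\to p'}<\infty
\qquad\text{if and only if}\qquad p\leq\frac{2(d+2)}{d+5}.
\]
\end{theorem}

\begin{remark}
The necessary conditions in Theorems \ref{thm2} and \ref{thm3} come from Knapp examples at $\xi^0$, of the kind used in \cite{SK,TT}. The substance of both theorems is the sufficiency.
\end{remark}

\begin{remark}
By H\"older's inequality, Theorem \ref{thm3} gives the uniform Birman--Schwinger bound
\[
\big\||V|^{1/2}(H-z)^{-1}|V|^{1/2}\big\|_{2\to2}\leq C\|V\|_{\ell^{(d+2)/3}} .
\]
The range $p\leq\frac{2d}{d+3}$ corresponds to the smaller class $V\in\ell^{d/3}$.
\end{remark}

Section \ref{prelim} contains the integral representation and the estimates for Bessel functions. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorem \ref{thm2} in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}.

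\section{Preliminaries}\label{prelim}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $d$, $m$, the Lebesgue exponents, fixed cutoff functions and the order $N$ of an integration by parts. We write $X\approx Y$ if $X\lesssim Y\lesssim X$, and we set $\langle s\rangle=(1+s^2)^{1/2}$. We fix a nonnegative function $\beta\in C_c^\infty((\frac12,2))$ such that $\sum_{\lambda\in2^\Z}\beta(w/\lambda)^4=1$ for $w>0$.

\subsection{An integral representation}

A Fourier multiplier $T$ with symbol $M\in L^1(\T^d)$ is the convolution with the kernel
\[
T(x)=(2\pi)^{-d}\int_{\T^d}e^{ix\cdot\xi}M(\xi)\,d\xi ,
\]
and $\|T\|_{1\to\infty}=\sup_x|T(x)|$. From the identity $\frac1{2\pi}\int_\T e^{i(n\xi+2s\cos\xi)}d\xi=i^{|n|}J_{|n|}(2s)$ we get
\begin{equation}\label{schr}
e^{-isH}(x)=e^{-2ids}\,i^{|x|_1}\prod_{j=1}^dJ_{|x_j|}(2s),\qquad |x|_1=\sum_j|x_j| .
\end{equation}
For $F\in C_c^\infty(\R)$, Fourier inversion gives
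\begin{equation}\label{sub}
F(H)=\int_\R\widehat F(s)\,e^{-isH}\,ds,\qquad \widehat F(s)=\frac1{2\pi}\int_\R F(E)e^{isE}\,dE .
\end{equation}

\subsection{Bessel functions across the turning point}

We use two classical facts. First, there are $C,D>0$ such that for all integers $n\geq1$
\begin{equation}\label{three}
|J_n(\tau)|\leq C
\begin{cases}
e^{-Dn}, & 0\leq\tau\leq n/2,\\
n^{-1/4}\big(|\tau-n|+n^{1/3}\big)^{-1/4}, & n/2\leq\tau\leq2n,\\
\tau^{-1/2}, & \tau\geq2n,
\end{cases}
\end{equation}
and $|J_0(\tau)|\leq C\tau^{-1/2}$; see \cite{BC,St}. This is the estimate that \cite{CSZ} extends to the Dirac--Coulomb wave functions. Checking the three zones, we see that it implies
\begin{equation}\label{bessel}
|J_n(\tau)|\lesssim\tau^{-1/4}\big(|\tau-n|+\tau^{1/3}\big)^{-1/4}\qquad(n\geq0,\ \tau\geq1).
\end{equation}
Second, at the turning point $\tau=n$, where the two saddle points coalesce,
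\begin{equation}\label{airy}
\lim_{n\to\infty}(n/2)^{1/3}J_n\big(n-(n/2)^{1/3}v\big)=\Ai(v)
\end{equation}
uniformly for $v$ in compact subsets of $\R$; see \cite[\S10.19(iii), \S10.20]{DLMF}.

The next bound plays the role of \cite[Proposition 4.1]{CSZ}.

\begin{proposition}\label{shell}
Let $d\geq5$. For all $S\geq1$ and $x\in\Z^d$,
\begin{equation}\label{shelleq}
\int_S^{2S}|e^{-isH}(x)|\,ds\lesssim S^{-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Since $d/4>1$, estimate \eqref{bessel} gives, uniformly in $n\geq0$,
\[
\int_S^{2S}|J_n(2s)|^d\,ds\lesssim S^{-\frac d4}\int_\R\big(|\tau|+S^{\frac13}\big)^{-\frac d4}d\tau
\approx S^{-\frac d4+\frac13(1-\frac d4)}=S^{-\gamma}.
\]
Now apply H\"older's inequality to the product in \eqref{schr}.
\end{proof}

\subsection{Two standard tools}

We use van der Corput's lemma in the following form \cite[Chapter VIII]{Stein}. If $\phi$ is real and $|\phi''|\geq M>0$ on an interval $I$, then
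\[
\Big|\int_Ie^{i\phi}\psi\Big|\lesssim M^{-1/2}\big(\|\psi\|_{L^\infty}+\|\psi'\|_{L^1}\big).
\]
We also use the theorem of Keel and Tao \cite[Theorem 1.2]{KT}, in the following special case.

\begin{lemma}\label{kt}
Let $\nu>1$. Suppose that $\|W(t)\|_{2\to2}\leq C_0$ and $\|W(t)W(s)^*\|_{1\to\infty}\leq C_0|t-s|^{-\nu}$ for all $t\neq s$. If $q,r\geq2$ and $\frac1q=\nu(\frac12-\frac1r)$, then
\[
\|W(t)f\|_{L^q\ell^r}\leq C\|f\|_{\ell^2},\qquad
\Big\|\int_{s<t}W(t)W(s)^*G(s)\,ds\Big\|_{L^q\ell^r}\leq C\|G\|_{L^{q'}\ell^{r'}},
\]
where $C$ depends only on $C_0$, $\nu$ and $q$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $U(t,x)$ be the kernel of $\Omega^{-a}e^{-it\Omega}$. The symbol of $\Omega^{-a}$ is integrable, so $U$ is bounded. It is also even, so $U(-t,x)=\overline{U(t,x)}$. We may therefore assume $t\geq1$.

Fix a dyadic number $\Lambda\geq\sqrt{m^2+4d}$, and put $\rho=\beta^4$ and
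\[
\eta(w)=\sum_{\lambda\in2^\Z,\ 1/2\leq\lambda\leq\Lambda}\rho(w/\lambda).
\]
Then $\eta$ is supported in $[\frac14,2\Lambda]$ and equals $1$ on $[\frac12,\Lambda]$. We split $U=U^{\rm lo}+U^{\rm hi}$, where $U^{\rm hi}$ is the kernel of $\Omega^{-a}e^{-it\Omega}\eta(\Omega)$. Thus $U^{\rm lo}=\sum_{\lambda\leq1/4}U_\lambda$, where $\lambda$ is dyadic and $U_\lambda$ is the kernel of $\Omega^{-a}e^{-it\Omega}\rho(\Omega/\lambda)$.

\subsection{Low frequencies}

\begin{lemma}\label{low}
For $d\geq4$ and $t\geq1$ we have $|U^{\rm lo}(t,x)|\lesssim t^{-(d-1)/2}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{lowl}
|U_\lambda(t,x)|\lesssim\lambda^{d-a}(t\lambda)^{-\frac{d-1}2}\qquad(\lambda\leq\tfrac14).
\end{equation}
The lemma follows by summation, since $d-a>\frac{d-1}2$.

On the support of the symbol of $U_\lambda$ we have $h(\xi)\leq4\lambda^2$, hence $|\xi_j|\leq\pi\lambda$ for every $j$. So $|U_\lambda|\lesssim\lambda^{d-a}$, which gives \eqref{lowl} when $t\lambda\leq1$.

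Let $t\lambda\geq1$. Choose $\theta\in C_c^\infty((-5,5))$ equal to $1$ on $[-\pi,\pi]$, and let $\Theta_\lambda$ be the multiplier with symbol $\prod_j\theta(\xi_j/\lambda)$. On its support $\cos\xi_j\geq\cos\frac54>0$. Van der Corput's lemma in each variable therefore gives
\begin{equation}\label{theta}
|(e^{-isH}\Theta_\lambda)(x)|\lesssim\min\{\lambda,|s|^{-1/2}\}^d .
\end{equation}
Put $F(E)=w^{-a}e^{-itw}\rho(w/\lambda)$ with $w=\sqrt{m^2+E}$, and $F(E)=0$ for $E\leq-m^2$. Then $U_\lambda$ is the kernel of $F(H)=F(H)\Theta_\lambda$, and
\[
\widehat F(s)=\frac{\lambda^{2-a}}\pi\,e^{-ism^2}\int e^{i(s\lambda^2v^2-t\lambda v)}\,v^{1-a}\rho(v)\,dv .
\]
For $\frac t{8\lambda}\leq s\leq\frac{2t}\lambda$, van der Corput's lemma gives $|\widehat F(s)|\lesssim\lambda^{2-a}(t\lambda)^{-1/2}$. For all other $s$, the derivative of the phase has modulus $\gtrsim t\lambda+|s|\lambda^2$ on the support of $\rho$, so $|\widehat F(s)|\lesssim\lambda^{2-a}(t\lambda+|s|\lambda^2)^{-N}$. By \eqref{sub} and \eqref{theta},
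\[
|U_\lambda(t,x)|\lesssim\lambda^{2-a}(t\lambda)^{-\frac12}\Big(\frac t\lambda\Big)^{1-\frac d2}+\lambda^{d-a}(t\lambda)^{1-N}.
\]
The first term equals the right side of \eqref{lowl}, and the second is no larger if $N=d$.
\end{proof}

\subsection{High frequencies}

Put $b(w)=w^{1-a}\eta(w)$ and $I_t=[\frac t{8\Lambda},4t]$. Then $U^{\rm hi}(t,\cdot)$ is the kernel of $F_t(H)$, where $F_t\in C_c^\infty(\R)$ and
\[
\widehat F_t(s)=\frac1\pi\,e^{-ism^2}\int e^{i(sw^2-tw)}\,b(w)\,dw .
\]
If $s\notin I_t$, then $|2sw-t|\gtrsim t+|s|$ on the support of $b$, and so
\begin{equation}\label{off}
|\widehat F_t(s)|\lesssim(t+|s|)^{-N}\qquad(s\notin I_t).
\end{equation}
If $s\in I_t$, we write $sw^2-tw=s(w-\frac t{2s})^2-\frac{t^2}{4s}$. Stationary phase for a quadratic phase gives, uniformly in $s\in I_t$,
\begin{equation}\label{on}
\widehat F_t(s)=\frac{e^{i\pi/4}}{\sqrt{\pi s}}\,e^{-i(sm^2+\frac{t^2}{4s})}\,b\Big(\frac t{2s}\Big)+O(t^{-3/2}).
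\end{equation}

From now until the end of this section, let $d\geq5$. Proposition \ref{shell} and the bound $|e^{-isH}(x)|\leq1$ give $\int_{I_t}|e^{-isH}(x)|\,ds\lesssim t^{-\gamma}$. Together with \eqref{sub}, \eqref{off} and \eqref{on}, this gives $|U^{\rm hi}|\lesssim t^{-1/2-\gamma}=t^{-\sigma}$. Since $\frac{d-1}2-\sigma=\frac{d-4}6>0$, Lemma \ref{low} yields
\begin{equation}\label{upper}
|U(t,x)|\lesssim\langle t\rangle^{-\sigma}.
\end{equation}
The same estimates show that, uniformly in $x$ as $t\to\infty$,
\begin{equation}\label{rep}
U(t,x)=i^{|x|_1}e^{i\pi/4}\int_{I_t}\frac{e^{-i\Psi(s)}}{\sqrt{\pi s}}\,b\Big(\frac t{2s}\Big)\prod_{j=1}^dJ_{|x_j|}(2s)\,ds+o(t^{-\sigma}),
\end{equation}
where
\[
\Psi(s)=w_0^2s+\frac{t^2}{4s}.
\]
Note that $b(t/2s)=0$ for positive $s\notin I_t$.

\subsection{The turning point}

We now evaluate \eqref{rep} when all the Bessel functions reach their turning points together.

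\begin{lemma}\label{turn}
Let $t\to\infty$ along a sequence, and let $x\in\Z^d$ and $s_*>0$ depend on $t$ in such a way that
\[
\frac{s_*}t\to L\in(0,\infty),\qquad \frac{|x_j|-2s_*}{s_*^{1/3}}\to y_j\in\R\quad(1\leq j\leq d).
\]
Put $k_t=\frac12s_*^{1/3}\Psi'(s_*)$. Then
\[
t^\sigma U(t,x)=i^{|x|_1}e^{i\pi/4-i\Psi(s_*)}\,\frac{b(1/(2L))}{2\sqrt\pi\,L^\sigma}\,\A(k_t,y)+o(1).
\]
\end{lemma}

\begin{proof}
We substitute $s=s_*-\frac12s_*^{1/3}u$. The integral in \eqref{rep} becomes
\[
\frac{e^{-i\Psi(s_*)}}{2\sqrt\pi\,s_*^{\sigma}}\int_\R e^{ik_tu}g_t(u)\,du,
\]
where $g_t(u)=0$ if $s\leq0$, and otherwise
\[
g_t(u)=\Big(\frac{s_*}s\Big)^{\frac12}b\Big(\frac t{2s}\Big)\,
e^{-i[\Psi(s)-\Psi(s_*)-\Psi'(s_*)(s-s_*)]}\prod_{j=1}^ds_*^{1/3}J_{|x_j|}(2s).
\]
Fix $u$. Then $s/s_*\to1$. The expression in square brackets is $O(t^{-1/3})$, because $\Psi''=O(1/t)$ between $s$ and $s_*$. By \eqref{airy}, the $j$-th factor of the product tends to $\Ai(u+y_j)$. Hence
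\[
g_t(u)\to b(1/(2L))\prod_j\Ai(u+y_j).
\]
On the support of $g_t$ we have $s\approx t$, so \eqref{bessel} gives $|g_t(u)|\leq C\langle u\rangle^{-d/4}$ for large $t$, with $C$ depending on $L$ and $y$. By dominated convergence, $g_t$ converges in $L^1(\R)$. The Fourier transforms therefore converge uniformly, which proves the lemma.
\end{proof}

\subsection{Conclusion}

Write $B=w_0^{1-a}(2w_0)^\sigma/(2\sqrt\pi)$. Since $\eta(w_0)=1$, this is the value of $b(1/(2L))/(2\sqrt\pi L^\sigma)$ at $L=1/(2w_0)$.

\medskip
\emph{Lower bound.} Fix $k\in\R$ and $y\in\R^d$, and choose
\[
s_0=\frac t{2w_0},\qquad s_*=s_0+\frac k{w_0^2}\,s_0^{2/3},\qquad x_j=\lfloor2s_*+y_js_*^{1/3}\rfloor .
\]
Since $\Psi'(s)=w_0^2(1-s_0^2/s^2)$, we have $k_t\to k$. Lemma \ref{turn} gives $t^\sigma|U(t,x)|\to B|\A(k,y)|$. Taking the supremum over $k$ and $y$,
\[
\liminf_{t\to\infty}\,t^\sigma\sup_x|U(t,x)|\geq BA_d .
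\]

\emph{Upper bound.} Let $B_*=\limsup_{t\to\infty} t^\sigma\sup_x|U(t,x)|$. We know that $0<B_*<\infty$. Choose a sequence of points $(t,x)$ with $t\to\infty$ and $t^\sigma|U(t,x)|\to B_*$. By \eqref{rep} and \eqref{bessel}, with $v=st^{-1/3}$,
\[
t^\sigma|U(t,x)|\lesssim\int_{t^{-1/3}I_t}\prod_{j=1}^d\big\langle2v-|x_j|t^{-1/3}\big\rangle^{-1/4}dv+o(1).
\]
By H\"older's inequality, the part of this integral where $|2v-|x_j|t^{-1/3}|>M$ for some $j$ is $O(M^{-(d-4)/(4d)})$. Since $B_*>0$, for a large fixed $M$ the remaining part is nonempty once $t$ is large. So there is $s_*\in I_t$ with $|2s_*-|x_j||\leq Mt^{1/3}$ for all $j$. After passing to a subsequence, the hypotheses of Lemma \ref{turn} hold.

If $|k_t|\to\infty$ along a subsequence, then $\A(k_t,y)\to0$ along it by the Riemann--Lebesgue lemma, and this contradicts $B_*>0$. Hence $k_t$ is bounded. Then $\Psi'(s_*)\to0$, which means that $L=1/(2w_0)$. Lemma \ref{turn} now gives $B_*\leq BA_d$, and \eqref{limit} follows.

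\medskip
\emph{The real kernels.} The kernel of $\cos(t\Omega)$ is $\operatorname{Re}U$ with $a=0$, and the kernel of $\Omega^{-1}\sin(t\Omega)$ is $-\operatorname{Im}U$ with $a=1$. So the upper bounds follow from \eqref{upper}.

For the lower bounds, fix $(k,y)$ with $\A(k,y)\neq0$, and take $s_*$ and $x$ as in the lower bound above. Lemma \ref{turn} applies to $x$ and to $x+e_1$ with the same $s_*$ and $y$. Because of the factor $i^{|x|_1}$,
\[
U(t,x+e_1)=iU(t,x)+o(t^{-\sigma}).
\]
For every $\zeta\in\C$, one of $|\operatorname{Re}\zeta|$, $|\operatorname{Re}(i\zeta)|$ is at least $|\zeta|/\sqrt2$, and the same holds for the imaginary parts. This completes the proof of Theorem \ref{thm1}. \qed

\section{Strichartz estimates}\label{sec4}

In this section and the next, $d\geq4$. For $d=4$ the integral over $\tau$ in the proof of Proposition \ref{shell} diverges logarithmically. To avoid this loss we localize dyadically around the point of coalescence and recombine the pieces by Littlewood--Paley theory, as is customary in restriction problems for degenerate surfaces (see \cite{IM}).

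\subsection{A localized integral estimate}

For dyadic $\delta\leq1$ define the smooth function $\chi_\delta(\xi)=\beta(|\cos\xi|/\delta)$ on $\T$. For a $d$-tuple $\dd=(\delta_1,\dots,\delta_d)$ of such numbers, let $P_\dd$ be the multiplier with symbol $\prod_j\chi_{\delta_j}(\xi_j)$. Then $\sum_\dd P_\dd^4=I$ strongly on $\ell^2$, and
\begin{equation}\label{locker}
(e^{-isH}P_\dd^2)(x)=e^{-2ids}\prod_{j=1}^dK_{\delta_j}(s,x_j),
\end{equation}
where
\[
K_\delta(s,n)=\frac1{2\pi}\int_\T e^{i(n\xi+2s\cos\xi)}\chi_\delta(\xi)^2\,d\xi .
\]

\begin{lemma}\label{oned}
Uniformly in $\delta$, $s\in\R$ and $n\in\Z$,
\begin{equation}\label{K1}
|K_\delta(s,n)|\lesssim\min\{\delta,(\delta|s|)^{-1/2}\}\lesssim\langle s\rangle^{-1/3}.
\end{equation}
If $\delta\leq\frac14$, then also
\begin{align}
\int_\R|K_\delta(s,n)|^2\,ds&\lesssim\delta,\label{K2}\\
|K_\delta(s,n)|&\lesssim\delta\langle\delta s\rangle^{-2}\qquad\text{if }|s|\notin[|n|/4,|n|].\label{K3}
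\end{align}
\end{lemma}

\begin{proof}
The function $\chi_\delta$ vanishes outside the set $\{\delta/2<|\cos\xi|<2\delta\}$, which has measure $O(\delta)$ and consists of at most four arcs. Its derivative of order $N$ is $O(\delta^{-N})$. On this set the phase $\phi=n\xi+2s\cos\xi$ satisfies $|\phi''|\geq\delta|s|$, and van der Corput's lemma gives the first inequality in \eqref{K1}. The second follows from $\min\{X,Y\}\leq X^{1/3}Y^{2/3}$.

If $\delta\leq\frac14$, then $|\sin\xi|\geq\sqrt3/2$ on the support. On each of the intervals $(-\pi,0)$ and $(0,\pi)$ we take $2\cos\xi$ as a new variable, and Plancherel's theorem in $s$ gives \eqref{K2}.

Finally, $\phi'=n-2s\sin\xi$. If $|n|\leq|s|$ or $|n|\geq4|s|$, then $|\phi'|\gtrsim|s|$ on the support, while the higher derivatives of $\phi$ are $O(|s|)$. Two integrations by parts give the bound $\delta(\delta|s|)^{-2}$. Together with $|K_\delta|\lesssim\delta$, this is \eqref{K3}.
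\end{proof}

\begin{proposition}\label{locshell}
Let $d\geq4$. Uniformly in $\dd$, $x\in\Z^d$, $S\geq1$ and $t\in\R$,
\begin{align}
\int_S^{2S}\big|(e^{-isH}P_\dd^2)(x)\big|\,ds&\lesssim S^{-\gamma},\label{locshelleq}\\
\big\|e^{-it\Omega}P_\dd^2\big\|_{1\to\infty}&\lesssim\langle t\rangle^{-\sigma}.\label{locdisp}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{locshelleq}, by \eqref{locker} and H\"older's inequality it is enough to show that $\int_S^{2S}|K_\delta(s,n)|^d\,ds\lesssim S^{-\gamma}$. If $\delta\geq\frac12$, then \eqref{K1} bounds this integral by $CS^{1-d/2}$, and $\frac d2-1\geq\gamma$ because $d\geq4$. If $\delta\leq\frac14$, we use \eqref{K2} for two factors, the bound $(\delta S)^{-1/2}$ for two more, and the bound $S^{-1/3}$ for the remaining $d-4$:
\[
\int_S^{2S}|K_\delta(s,n)|^d\,ds\lesssim\delta\cdot(\delta S)^{-1}\cdot S^{-\frac{d-4}3}=S^{-\gamma}.
\]

For \eqref{locdisp} we may assume $t\geq1$, and we use the splitting of Section \ref{sec3} with $a=0$. By \eqref{sub}, \eqref{off}, \eqref{on} and \eqref{locshelleq}, the kernel of $F_t(H)P_\dd^2$ is $O(t^{-1/2-\gamma})$. The symbol of $U^{\rm lo}$ is supported where $|\xi_j|\leq\pi/4$ for all $j$, so its product with the symbol of $P_\dd^2$ vanishes unless every $\delta_j\geq\frac12$. These finitely many $P_\dd$ have smooth symbols, hence kernels in $\ell^1$. Lemma \ref{low} thus bounds the low frequency part by $Ct^{-(d-1)/2}\leq Ct^{-\sigma}$.
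\end{proof}

The pieces are recombined by the following lemma.

\begin{lemma}\label{LP}
Let $1<p\leq2$. Then
\begin{equation}\label{lp1}
\Big(\sum_\dd\|P_\dd f\|_{\ell^p}^2\Big)^{1/2}\lesssim\|f\|_{\ell^p}.
\end{equation}
Consequently, every Fourier multiplier $T$ with bounded symbol satisfies
\begin{equation}\label{lp2}
\|T\|_{p\to p'}\lesssim\sup_\dd\|TP_\dd^2\|_{p\to p'}.
\end{equation}
\end{lemma}

\begin{proof}
For any signs $\epsilon_\delta$, the function $M=\sum_\delta\epsilon_\delta\chi_\delta$ satisfies $|M|\lesssim1$ and $|M'(\xi)|\lesssim|\cos\xi|^{-1}$. The Marcinkiewicz multiplier theorem on $\Z$ (see \cite{EG}) states that a bounded symbol with uniformly bounded variation on the dyadic arcs around a point is a multiplier of $\ell^p(\Z)$ for $1<p<\infty$. Splitting $M$ into two parts by a smooth partition of unity, we apply this at the points $\pm\pi/2$. So $M$ is a multiplier of $\ell^p(\Z)$, uniformly in the signs.

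We use this in each of the $d$ variables, with independent signs. Khintchine's inequality in each variable then gives $\|(\sum_\dd|P_\dd f|^2)^{1/2}\|_{\ell^p}\lesssim\|f\|_{\ell^p}$. Since $p\leq2$, Minkowski's inequality gives \eqref{lp1}.

For \eqref{lp2}, write $\langle Tf,g\rangle=\sum_\dd\langle TP_\dd^2P_\dd f,P_\dd g\rangle$ for $f,g\in\ell^p\subset\ell^2$, and use the Cauchy--Schwarz inequality and \eqref{lp1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{knapp}

\emph{Sufficiency.} The $\ell^r$ norm decreases as $r$ increases, so we may assume equality in \eqref{adm}. Then $r<\infty$, because $\sigma>1$. By \eqref{locdisp}, Lemma \ref{kt} applies to $W(t)=e^{-it\Omega}P_\dd$ with $\nu=\sigma$, uniformly in $\dd$. For $G\in L^{q'}\ell^{r'}$ with compact support in $t$ we obtain
\begin{align*}
\Big|\int\langle e^{-it\Omega}f,G(t)\rangle\,dt\Big|
&\leq\sum_\dd\Big|\int\langle e^{-it\Omega}P_\dd P_\dd^2f,P_\dd G(t)\rangle\,dt\Big|\\
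&\lesssim\Big(\sum_\dd\|P_\dd^2f\|_{\ell^2}^2\Big)^{1/2}\Big(\sum_\dd\|P_\dd G\|^2_{L^{q'}\ell^{r'}}\Big)^{1/2}.
\end{align*}
The first factor equals $\|f\|_{\ell^2}$. The second is $\lesssim\|G\|_{L^{q'}\ell^{r'}}$, by Minkowski's inequality (as $q'\leq2$) and \eqref{lp1}. This proves \eqref{stri}.

Next, interpolating \eqref{locdisp} with the $\ell^2$ bound gives $\|e^{-it\Omega}P_\dd^2\|_{r'\to r}\lesssim\langle t\rangle^{-\sigma(1-2/r)}$. For $r<\infty$, \eqref{lp2} removes the factor $P_\dd^2$.

\medskip
\emph{Necessity.} Write $\xi=\xi^0+y$ and $Y=y_1+\dots+y_d$. Fix a nonzero, nonnegative $\varphi\in C_c^\infty((-1,1))$. For large $R$ and $\varrho\in\{R^{1/2},R\}$, let
\begin{equation}\label{test}
f(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot(\xi^0+y)}\varphi(\varrho Y)\prod_{j<d}\varphi(R^{1/3}y_j)\,dy,\qquad V=\varrho^{-1}R^{-\gamma}.
\end{equation}
We have $x\cdot y=x_dY+\sum_{j<d}(x_j-x_d)y_j$, and $x\mapsto(x_1-x_d,\dots,x_{d-1}-x_d,x_d)$ is a bijection of $\Z^d$. The rapid decay of the Fourier transform of $\varphi$ and Plancherel's theorem therefore give
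\begin{equation}\label{norms}
\|f\|_{\ell^p}\lesssim V^{1-1/p}\quad(1\leq p\leq2),\qquad\|f\|_{\ell^2}^2\approx V .
\end{equation}
On the support of the integrand $|y|\lesssim R^{-1/3}$, so
\begin{equation}\label{flat}
h(\xi)=2d+2\sum_j\sin y_j=2d+2Y+O(R^{-1}).
\end{equation}

Take $\varrho=R^{1/2}$, so that $V=R^{-\sigma}$. On the support, $\sqrt{m^2+h(\xi)}=w_0+Y/w_0+O(R^{-1})$. Hence, for a small constant $c>0$, we have $|e^{-it\Omega}f(x)|\gtrsim V$ whenever
\[
|t|\leq cR,\qquad|x_d-t/w_0|\leq cR^{1/2},\qquad|x_j-x_d|\leq cR^{1/3}\quad(j<d).
\]
For each such $t$ there are $\approx V^{-1}$ such points $x$, so $\|e^{-it\Omega}f\|_{\ell^r}\gtrsim V^{1-1/r}$ for $|t|\leq cR$.

Thus \eqref{stri} implies $R^{1/q}V^{1-1/r}\lesssim V^{1/2}$, and letting $R\to\infty$ gives \eqref{adm}. Taking instead $R=|t|/c$ and using \eqref{norms} with $p=r'$, we get
\[
\|e^{-it\Omega}\|_{r'\to r}\gtrsim V^{1-2/r}\approx|t|^{-\sigma(1-2/r)}
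\]
for large $|t|$. This completes the proof of Theorem \ref{thm2}. \qed

\section{Resolvent estimates}\label{sec5}

We now prove Theorem \ref{thm3}. Let $p_0=\frac{2(d+2)}{d+5}$, so that $\frac2{p_0}-1=\frac1{\gamma+1}$.

For the sufficiency it is enough to treat $p=p_0$, since the $\ell^p$ spaces increase with $p$. By taking adjoints and by continuity in $z$, we may assume $\operatorname{Im}z>0$. By \eqref{lp2}, it remains to prove
\begin{equation}\label{goal}
\big\|(H-z)^{-1}P_\dd^2\big\|_{p_0\to p_0'}\lesssim1
\end{equation}
uniformly in $z$ and $\dd$. We distinguish two cases.

\subsection{The case $\min_j\delta_j\leq\frac14$}

By symmetry we may assume $\delta_1\leq\frac14$. We claim that
\begin{equation}\label{moment}
\sup_{x\in\Z^d}\int_0^\infty s^\gamma\big|(e^{-isH}P_\dd^2)(x)\big|\,ds\lesssim1 .
\end{equation}
The interval $[|x_1|/4,|x_1|]$ is covered by $[0,1]$ and at most two intervals $[S,2S]$ with $S\geq1$. So it contributes $O(1)$, by \eqref{locshelleq}. For all other $s$, we use \eqref{K3} for the first factor in \eqref{locker} and \eqref{K1} for the other $d-1$ factors. The integrand is then
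\[
\lesssim s^\gamma\cdot\delta_1\langle\delta_1s\rangle^{-2}\cdot\langle s\rangle^{-\gamma}\leq\delta_1\langle\delta_1s\rangle^{-2},
\]
whose integral is $O(1)$. This proves \eqref{moment}.

We now use complex powers, as in \cite{KRS}. The function $i(h(\xi)-z)$ has positive real part, so the principal branch defines an entire family of multipliers
\[
T_\zeta=\big(i(H-z)\big)^{-\zeta}P_\dd^2 .
\]
In the strip $0\leq\operatorname{Re}\zeta\leq\gamma+1$ we have $\|T_\zeta\|_{2\to2}\leq C_ze^{\pi|\operatorname{Im}\zeta|/2}$, so the family has admissible growth. On the line $\operatorname{Re}\zeta=0$ this holds with $C_z=1$. For $\operatorname{Re}\zeta>0$,
\[
T_\zeta=\frac1{\Gamma(\zeta)}\int_0^\infty s^{\zeta-1}e^{isz}\,e^{-isH}P_\dd^2\,ds .
\]
Since $|e^{isz}|\leq1$, estimate \eqref{moment} and Stirling's formula give
\[
\|T_\zeta\|_{1\to\infty}\lesssim|\Gamma(\zeta)|^{-1}\lesssim e^{\pi|\operatorname{Im}\zeta|/2}\qquad(\operatorname{Re}\zeta=\gamma+1).
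\]
Both boundary bounds are uniform in $z$ and $\dd$. Stein's interpolation theorem \cite[Chapter V]{SW}, applied at $\zeta=1$, gives $\|T_1\|_{p_0\to p_0'}\lesssim1$. Since $T_1=-i(H-z)^{-1}P_\dd^2$, this is \eqref{goal}.

\subsection{The case $\min_j\delta_j\geq\frac12$}

Here \eqref{locker} and \eqref{K1} give $\|e^{-isH}P_\dd^2\|_{1\to\infty}\lesssim|s|^{-d/2}$. So Lemma \ref{kt} applies to $W(t)=e^{-itH}P_\dd$ with $\nu=d/2$, $q=2$ and $r=\frac{2d}{d-2}$. We pass to the resolvent by a trick of Duyckaerts (see \cite{BM}). Take $G(s)=e^{-izs}\mathbf 1_{s<0}\,f$ with $f\in\ell^{r'}$. For $t<0$,
\[
\int_{s<t}W(t)W(s)^*G(s)\,ds=-ie^{-izt}(H-z)^{-1}P_\dd^2f .
\]
The finite, nonzero factor $\|e^{-izt}\|_{L^2(-\infty,0)}$ cancels from the two sides of the retarded estimate, and we get $\|(H-z)^{-1}P_\dd^2\|_{r'\to r}\lesssim1$. Since $d\geq4$, we have $r'=\frac{2d}{d+2}\geq p_0$, and \eqref{goal} follows.

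\subsection{Necessity}

Take $f$ as in \eqref{test} with $\varrho=R$, so that $V=R^{-(\gamma+1)}$, and let $z=2d+i/R$. By \eqref{flat}, $|h-2d|\lesssim R^{-1}$ on the Fourier support of $f$. Hence $\operatorname{Im}(h-z)^{-1}\gtrsim R$ there, and by \eqref{norms}
\[
RV\lesssim\operatorname{Im}\big\langle(H-z)^{-1}f,f\big\rangle\lesssim\big\|(H-z)^{-1}\big\|_{p\to p'}\,V^{2-2/p}.
\]
A uniform bound on the resolvent therefore implies $R\lesssim R^{(\gamma+1)(2/p-1)}$ for all large $R$, that is, $p\leq p_0$. This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
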